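\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\wt}{\widetilde}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}

\begin{document}

\title{A Short Proof of the $\ell_\infty$ Eigenvector Perturbation Bound for Incoherent Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spectral methods often require control of every coordinate of a perturbed eigenvector. Fan, Wang and Zhong showed that, for an incoherent matrix of low or approximately low rank, such control is available at a scale smaller than the Euclidean one by the square root of the dimension. We give a short proof of their result, for symmetric and rectangular matrices, and for subspaces as well as single vectors. The proof measures vectors by the larger of the Euclidean norm and a rescaled $\ell_\infty$ norm. In this norm the leading spectral projector is a contraction, and one linear inequality does all the entrywise work. The only perturbation theorem we quote is Weyl's inequality. The bounds also improve: the gap condition no longer involves the rank $r$ or the coherence $\mu$, and the factor $r^4\mu^2$ becomes $10\sqrt{r\mu}$.
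\end{abstract}

\noindent\textbf{Keywords:} Eigenvector perturbation, Incoherence, Two-to-infinity norm, Davis--Kahan theorem.

\section{Introduction}\label{sec:intro}

The theorems of \citet{DavKah70} and \citet{Wed72} bound the movement of eigenvectors and singular vectors in the Euclidean norm. They do not say how the error is shared among the coordinates. This matters in factor analysis or spectral clustering, where each coordinate belongs to one variable or one individual. \citet{FWZ18}, abbreviated FWZ below, proved that the error is shared evenly when the signal is incoherent and the perturbation has small absolute row and column sums. They applied this to covariance estimation from heavy-tailed data.

Their setting is as follows. Let $A,E\in\R^{d_1\times d_2}$ and $\wt A=A+E$, with singular value decompositions
\[
A=\sum_{i=1}^{d_1\wedge d_2}\sigma_iu_iv_i^T,\qquad
\wt A=\sum_{i=1}^{d_1\wedge d_2}\wt\sigma_i\wt u_i\wt v_i^T,
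\]
the singular values being in decreasing order. Fix $1\le r\le\operatorname{rank}(A)$, and let $U,V,\wt U,\wt V$ have the first $r$ of the corresponding vectors as columns. The coherence of a $d\times r$ matrix $W$ with orthonormal columns is
\[
\mu(W)=\frac dr\max_i\sum_{j=1}^rW_{ij}^2\ \ge 1 .
\]
Put $\mu_0=\max\{\mu(U),\mu(V)\}$, and measure the perturbation by
\[
\tau_0=\max\big\{\sqrt{d_1/d_2}\,\|E\|_\infty,\ \sqrt{d_2/d_1}\,\|E\|_1\big\},
\]
where $\|\cdot\|_\infty$ and $\|\cdot\|_1$ are the largest absolute row sum and column sum. For exact low rank, the result reads as follows.

\begin{thm}\label{thm:main}
Let $A$ have rank $r$, and let $\gamma_0=\min_{i\le r}(\sigma_i-\sigma_{i+1})$ with $\sigma_{r+1}=0$. If $\gamma_0>4\tau_0$, then for each $i\le r$ there is a sign $s\in\{\pm1\}$ such that
\[
\|s\wt u_i-u_i\|_\infty\le10\sqrt{r\mu_0}\,\frac{\tau_0}{\gamma_0\sqrt{d_1}}
\qquad\text{and}\qquad
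\|s\wt v_i-v_i\|_\infty\le10\sqrt{r\mu_0}\,\frac{\tau_0}{\gamma_0\sqrt{d_2}} .
\]
\end{thm}

Theorem 1.1 of FWZ is this statement with a factor of order $r^4\mu_0^2$ in place of both $4$ and $10\sqrt{r\mu_0}$.\footnote{Theorem numbers for FWZ refer to the arXiv version.} Their four general theorems allow $A$ to be only approximately of rank $r$. Section~\ref{sec:result} gives a stronger form of each, under the same number.

The proof in FWZ constructs the perturbed subspace by solving a quadratic matrix equation iteratively. It then identifies the solution with the leading eigenspace, and repeats the argument for rectangular matrices. The simplest later proof known to us is that of \citet{CTP19}, which combines a Procrustean decomposition of the error with the $\sin\Theta$ theorem. We compare with it in Section~\ref{sec:other}.

Our proof rests on a choice of norm. For a symmetric $d\times d$ matrix with leading eigenvectors $V$, set
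\[
\tn{x}=\max\Big\{\|x\|_2,\ \sqrt{\frac{d}{r\mu(V)}}\,\|x\|_\infty\Big\}.
\]
Incoherence says that this norm is Euclidean on the span of $V$, so the projector $VV^T$ is a contraction for it. A symmetric matrix $E$ expands it by at most $\|E\|_\infty$. These two facts are all that the classical $\sin\Theta$ argument needs. Run in this norm, that argument shows that the rescaled $\ell_\infty$ error exceeds the Euclidean error by at most a small additive term (Lemma~\ref{lem:key}). Every theorem in the paper is an instance of that inequality.

We close with some notation. We write $\|M\|_2$ for the spectral norm, $\|M\|_{\max}$ for the largest absolute entry, and $a\wedge b=\min\{a,b\}$. The norm $\|M\|_{2\to\infty}=\max_{\|a\|_2=1}\|Ma\|_\infty$ is the largest Euclidean length of a row of $M$. Thus $\|M\|_{\max}\le\|M\|_{2\to\infty}$, and $\|W\|_{2\to\infty}=\sqrt{r\mu(W)/d}$ for $W$ as above. Unit vectors and unit balls are always Euclidean. Eigenvalues and singular values are listed with multiplicity.

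\section{The $\ell_\infty$ perturbation result}\label{sec:result}

\subsection{Symmetric matrices}\label{sec:sym}

Let $A,E\in\R^{d\times d}$ be symmetric and $\wt A=A+E$. Write $A=\sum_{j}\lambda_jv_jv_j^T$ with orthonormal $v_j$ and $|\lambda_1|\ge\dots\ge|\lambda_d|$. Set
\[
V=[v_1,\dots,v_r],\quad \mu=\mu(V),\quad A_r=\sum_{j\le r}\lambda_jv_jv_j^T,\quad
\varepsilon=\|A-A_r\|_\infty,\quad \Delta=|\lambda_r|-\varepsilon .
\]

Weyl's inequality \citep[Corollary III.2.6]{Bha97} states that, for every $k$, the $k$th largest eigenvalues of $A$ and $\wt A$ differ by at most $\|E\|_2$. We label the eigenvalues of $\wt A$ accordingly: when both spectra are sorted as real numbers, $\wt\lambda_j$ takes the place held by $\lambda_j$. Then
\begin{equation}\label{eq:weyl}
|\wt\lambda_j-\lambda_j|\le\|E\|_2\qquad\text{for all } j .
\end{equation}
Let $\wt v_j$ be corresponding orthonormal eigenvectors and $\wt V=[\wt v_1,\dots,\wt v_r]$. Since $\|M\|_2\le\|M\|_\infty$ for symmetric $M$, the condition $\Delta>4\|E\|_\infty$ gives $|\lambda_r|-|\lambda_{r+1}|>4\|E\|_2$. So $\wt\lambda_1,\dots,\wt\lambda_r$ are then the $r$ eigenvalues of $\wt A$ of largest modulus, as in FWZ.

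\begin{thm}\label{thm:symbulk}
If $\Delta>4\|E\|_\infty$, there is an orthogonal matrix $R\in\R^{r\times r}$ such that
\[
\|\wt VR-V\|_{\max}\le\|\wt VR-V\|_{2\to\infty}\le10\sqrt{\frac{r\mu}{d}}\,\frac{\|E\|_\infty}{\Delta}.
\]
\end{thm}

When an eigenvalue is isolated, the rotation can be replaced by a sign.

\begin{thm}\label{thm:symindiv}
Let $\Delta>4\|E\|_\infty$ and $i\le r$, and suppose that $|\lambda_j-\lambda_i|\ge\delta>0$ for all $j\ne i$. Then, for some $s\in\{\pm1\}$,
\[
\|s\wt v_i-v_i\|_\infty\le\sqrt{\frac{r\mu}{d}}\,\Big(\frac{4\|E\|_\infty}{\Delta}+\frac{3\|E\|_2}{\delta}\Big).
\]
\end{thm}

FWZ require $\Delta$ to exceed a sufficiently large constant times $r^3\mu^2\|E\|_\infty$. Where we have a constant times $\sqrt{r\mu}$, they have $r^{5/2}\mu^2$ in the first theorem, and $r^4\mu^2$ and $r^{3/2}\mu^{1/2}$ in the two terms of the second. They also assume $\delta>\|E\|_2$, which we do not need.

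One convention deserves comment. FWZ order $\wt\lambda_1,\dots,\wt\lambda_r$ among themselves by modulus. This has no effect on Theorem~\ref{thm:symbulk}. It also agrees with our labels if $\lambda_1,\dots,\lambda_r$ share a sign, or if their moduli are more than $2\|E\|_2$ apart. In general their Theorem 2.2 has to be read with the labels of \eqref{eq:weyl}, as the last example in Section~\ref{sec:examples} shows.

\subsection{Rectangular matrices}\label{sec:rect}

We return to the notation of Section~\ref{sec:intro}, with $A$ of any rank at least $r$. Put $A_r=\sum_{i\le r}\sigma_iu_iv_i^T$ and
\[
\varepsilon_0=\max\big\{\sqrt{d_1/d_2}\,\|A-A_r\|_\infty,\ \sqrt{d_2/d_1}\,\|A-A_r\|_1\big\},\qquad
\Delta_0=\sigma_r-\varepsilon_0 .
\]

\begin{thm}\label{thm:rectbulk}
If $\Delta_0>4\tau_0$, there are orthogonal matrices $R_U,R_V\in\R^{r\times r}$ such that
\[
\|\wt UR_U-U\|_{2\to\infty}\le10\sqrt{\frac{r\mu_0}{d_1}}\,\frac{\tau_0}{\Delta_0},\qquad
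\|\wt VR_V-V\|_{2\to\infty}\le10\sqrt{\frac{r\mu_0}{d_2}}\,\frac{\tau_0}{\Delta_0}.
\]
\end{thm}

\begin{thm}\label{thm:rectindiv}
Let $\Delta_0>4\tau_0$ and $i\le r$, and suppose that $|\sigma_j-\sigma_i|\ge\delta_0>0$ for all $j\ne i$. Then, for some $s\in\{\pm1\}$,
\[
\max\big\{\sqrt{d_1}\,\|s\wt u_i-u_i\|_\infty,\ \sqrt{d_2}\,\|s\wt v_i-v_i\|_\infty\big\}
\le\sqrt{r\mu_0}\,\Big(\frac{6\tau_0}{\Delta_0}+\frac{4\|E\|_2}{\delta_0\wedge\sigma_r}\Big).
\]
\end{thm}

Because $\|E\|_2\le\tau_0$ and $\sigma_r\ge\Delta_0$, the last bracket is at most $10\tau_0/\Delta_0+4\|E\|_2/\delta_0$. This is the form used by FWZ, and the powers of $r$ and $\mu_0$ improve just as in the symmetric case.\footnote{The hypothesis of their Theorem 2.3 is printed with $\delta_0-\varepsilon_0$. Its conclusion and its proof show that $\sigma_r-\varepsilon_0$ is meant.}

\subsection{Examples: what cannot be improved?}\label{sec:examples}

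These examples are not used in the proofs. The first two are verified in Appendix~\ref{app:examples}.

\medskip
\textit{The factor $\sqrt{r\mu}$.} Take any $V$ whose first row is a longest row and whose second row is zero. Let $A=VV^T$ and $E=t(e_1e_2^T+e_2e_1^T)$ with $0<t\le1/20$. Then $\|\wt VR-V\|_{2\to\infty}\ge\frac t3\sqrt{r\mu/d}$ for every orthogonal $R$. So the row-wise bound in Theorem~\ref{thm:symbulk} is optimal up to an absolute constant.

\medskip
\textit{The gap condition.} Let $A=\mathbf 1\mathbf 1^T/d$ and $E=2e_1e_1^T$, so that $r=\mu=1$ and $\Delta=\|E\|_\infty/2$. The first coordinate of $\wt v_1$ has modulus at least $\sqrt3/2$, and no bound of order $d^{-1/2}$ holds. Hence the constant in the gap condition, here or in FWZ, cannot be taken arbitrarily small.

\medskip
\textit{The labels.} Let $A=\operatorname{diag}(1+t,-1)$, $E=-tI$ and $r=2$, with $t>0$ small. The bound of Theorem~\ref{thm:symindiv} is $O(t)$. Ordering the spectrum of $\wt A=\operatorname{diag}(1,-1-t)$ by modulus would pair $v_1=e_1$ with $e_2$.

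\subsection{Other perturbation results}\label{sec:other}

The closest work is \citet{CTP19}. They split the aligned error into four terms and bound them using the $\sin\Theta$ theorem and estimates for the Procrustes rotation. They then absorb a small multiple of the error into the left-hand side. For symmetric $A$ of exact rank $r$, their Theorem 4.2 already gives Theorem~\ref{thm:symbulk} up to the constant. Their Theorem 3.8 treats singular subspaces of matrices of higher rank, under conditions that include $\sigma_r>2\|A-A_r\|_\infty$. We also use absorption, but we apply it to the distance from the unperturbed subspace, before any rotation is chosen. This removes the decomposition and the separate appeal to the $\sin\Theta$ theorem. It also yields the denominator $|\lambda_r|-\varepsilon$, and it serves for single vectors and rectangular matrices without change.

\citet{DS20} treat symmetric matrices through the quadratic equation and the Newton--Kantorovich theorem. They bound a row-wise separation below by a quantity of the form $|\lambda_r|-\varepsilon$, as do FWZ. \citet{EBW18} expand single eigenvectors in a Neumann series, while \citet{AFWZ20} and \citet{BV23} use leave-one-out arguments. These works retain finer information about $E$. They can be much stronger for random noise, where $\|E\|_\infty$ is far larger than $\|E\|_2$, and we do not recover them.

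Several of our ingredients are borrowed. Projecting the eigenvalue equation onto the complementary subspace is the method of \citet{DavKah70}. The Euclidean estimates in Lemma~\ref{lem:euclid} are standard, and we follow \citet{YWS15}. The weighted $\ell_\infty$ norm on the Hermitian dilation is taken from FWZ. A maximum of two norms is familiar as the $J$-functional of interpolation theory \citep{BL76}. Our contribution is its use in Lemma~\ref{lem:key}, for which we know no earlier source.

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Symmetric case}\label{sec:proofsym}

Let $\cV$ and $\wt\cV$ be the column spans of $V$ and $\wt V$. Put $P=VV^T$, $Q=I-P$ and $B=A-A_r$, so that $QA=BQ$. To cover the asymmetric case as well, we allow any norm $N$ on $\R^d$ and any numbers $\tau,\varepsilon\ge0$ such that
\begin{equation}\label{eq:N}
N(v)\le\|v\|_2,\qquad N(Ex)\le\tau N(x),\qquad N(Bx)\le\varepsilon N(x)
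\qquad(v\in\cV,\ x\in\R^d).
\end{equation}

\begin{lem}\label{lem:key}
Assume \eqref{eq:N} and $\Delta=|\lambda_r|-\varepsilon>4\tau$. Then, for every unit vector $x\in\wt\cV$ and every $v\in\cV$,
\begin{equation}\label{eq:key}
\|Qx\|_2\le\frac{4\tau}{\Delta}
\qquad\text{and}\qquad
N(x-v)\le\frac{4\tau}{\Delta}+\|x-v\|_2 .
\end{equation}
\end{lem}

\begin{proof}
Applying \eqref{eq:N} to eigenvectors of the symmetric matrices $E$ and $B$ gives $\|E\|_2\le\tau$ and $\|B\|_2\le\varepsilon$. Hence the norm $\tn{z}=\max\{\|z\|_2,N(z)\}$ satisfies
\[
\tn{Ez}\le\tau\tn{z},\qquad \tn{Bz}\le\varepsilon\tn{z},\qquad \tn{Pz}\le\|z\|_2 .
\]
Let $K$ be the maximum of $\tn{Qz}$ over the unit ball of $\wt\cV$, and let $z$ attain it. By \eqref{eq:weyl}, the eigenvalues of $\wt A$ on $\wt\cV$ have modulus at least $|\lambda_r|-\tau>0$. So $(|\lambda_r|-\tau)z=\wt Ay$ for some $y$ in the same ball. Applying $Q$,
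\[
(|\lambda_r|-\tau)\,Qz=BQy+Ey-PEy .
\]
Since $\tn{Qy}\le K$ and $\tn{y}\le\tn{Py}+\tn{Qy}\le1+K$, taking norms gives
\[
(|\lambda_r|-\tau)K\le\varepsilon K+\tau(1+K)+\tau .
\]
Thus $K\le2\tau/(\Delta-2\tau)\le4\tau/\Delta$. Both claims follow, the second because $x-v=Qx+P(x-v)$.
\end{proof}

It remains to make the Euclidean term in \eqref{eq:key} small. The following standard facts do this; their short proofs are in Appendix~\ref{app:euclid}.

\begin{lem}\label{lem:euclid}
\textup{(a)} Let $W,\wt W\in\R^{n\times k}$ have orthonormal columns. There is an orthogonal $R\in\R^{k\times k}$ such that, for every unit vector $a$, the vector $x=\wt WRa$ satisfies
\[
\|x-Wa\|_2\le\sqrt2\,\|x-WW^Tx\|_2 .
\]
\textup{(b)} If $|\lambda_j-\lambda_i|\ge\delta>0$ for all $j\ne i$, then $\|s\wt v_i-v_i\|_2\le2\sqrt2\,\|E\|_2/\delta$ for some $s\in\{\pm1\}$.
\end{lem}

\begin{proof}[\bf Proof of Theorems \ref{thm:symbulk} and \ref{thm:symindiv}]
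Take $N(x)=\sqrt{d/(r\mu)}\,\|x\|_\infty$. Since $\|V\|_{2\to\infty}=\sqrt{r\mu/d}$, condition \eqref{eq:N} holds with $\tau=\|E\|_\infty$ and $\varepsilon=\|B\|_\infty$. Choose $R$ by Lemma~\ref{lem:euclid}(a) for the pair $V,\wt V$. For a unit vector $a$ and $x=\wt VRa$, the two parts of \eqref{eq:key} give
\begin{equation}\label{eq:bulk}
N(x-Va)\le\frac{4\tau}{\Delta}+\sqrt2\,\|Qx\|_2\le(1+\sqrt2)\frac{4\tau}{\Delta}\le\frac{10\tau}{\Delta}.
\end{equation}
Maximizing over $a$ proves Theorem~\ref{thm:symbulk}. Taking instead $x=s\wt v_i$ and $v=v_i$ in \eqref{eq:key}, with $s$ from Lemma~\ref{lem:euclid}(b), gives
\begin{equation}\label{eq:indiv}
N(s\wt v_i-v_i)\le\frac{4\tau}{\Delta}+\frac{2\sqrt2\,\|E\|_2}{\delta},
\end{equation}
which proves Theorem~\ref{thm:symindiv}.
\end{proof}

\subsection{Asymmetric case}\label{sec:proofrect}

For $M\in\R^{d_1\times d_2}$, let $M^\sharp=\left(\begin{smallmatrix}0&M\\M^T&0\end{smallmatrix}\right)$ be its Hermitian dilation, so that $\|M^\sharp\|_2=\|M\|_2$. The matrix $A^\sharp$ has eigenvalues $\pm\sigma_j$ with eigenvectors $(u_j,\pm v_j)/\sqrt2$, and its other eigenvalues are zero. The same holds for $\wt A^\sharp$, and the labels of \eqref{eq:weyl} pair $\pm\sigma_j$ with $\pm\wt\sigma_j$.

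We apply Section~\ref{sec:proofsym} to $A^\sharp$ and $E^\sharp$, with $2r$ in place of $r$. The role of $|\lambda_r|$ is played by $\sigma_r$, and
\[
\cV=\operatorname{span}(U)\times\operatorname{span}(V),\qquad
\wt\cV=\operatorname{span}(\wt U)\times\operatorname{span}(\wt V),\qquad
B=(A-A_r)^\sharp .
\]
On $\R^{d_1}\times\R^{d_2}$ we use the norm
\[
N(p,q)=\frac{\max\{\sqrt{d_1}\,\|p\|_\infty,\ \sqrt{d_2}\,\|q\|_\infty\}}{\sqrt{r\mu_0}} .
\]
The definition of $\mu_0$ gives $N(Ua,Vb)\le\max\{\|a\|_2,\|b\|_2\}\le\|(Ua,Vb)\|_2$. Next, $E^\sharp(p,q)=(Eq,E^Tp)$, and the definition of $\tau_0$ gives
\[
\sqrt{d_1}\,\|Eq\|_\infty\le\tau_0\sqrt{d_2}\,\|q\|_\infty,\qquad
\sqrt{d_2}\,\|E^Tp\|_\infty\le\tau_0\sqrt{d_1}\,\|p\|_\infty .
\]
The same inequalities hold for $A-A_r$ with $\varepsilon_0$. So \eqref{eq:N} holds with $\tau=\tau_0$ and $\varepsilon=\varepsilon_0$. In particular $\|E\|_2\le\tau_0$, and Lemma~\ref{lem:key} applies with $\Delta=\Delta_0$.

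\begin{proof}[\bf Proof of Theorems \ref{thm:rectbulk} and \ref{thm:rectindiv}]
Choose $R_U$ by Lemma~\ref{lem:euclid}(a) for the pair $U,\wt U$. For a unit vector $a$, put $p=\wt UR_Ua$. Then $(p,0)$ is a unit vector in $\wt\cV$, and $Q(p,0)=(p-UU^Tp,0)$. Exactly as in \eqref{eq:bulk}, we obtain $N(p-Ua,0)\le10\tau_0/\Delta_0$. This is the bound for $U$ in Theorem~\ref{thm:rectbulk}. The second block gives the bound for $V$ in the same way.

For Theorem~\ref{thm:rectindiv}, the eigenvalue $\sigma_i$ of $A^\sharp$ is at distance at least $\delta_0$ from each $\sigma_j$ with $j\neq i$, and at least $\sigma_r$ from every nonpositive number. Apply \eqref{eq:indiv} with $\delta=\delta_0\wedge\sigma_r$ to the eigenvectors $(u_i,v_i)/\sqrt2$ and $(\wt u_i,\wt v_i)/\sqrt2$. Multiplying by $\sqrt2$ and using $4\sqrt2<6$ gives the claim.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
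Here $\varepsilon_0=0$, so $\Delta_0=\sigma_r\ge\gamma_0>4\tau_0$. Apply Theorem~\ref{thm:rectindiv} with $\delta_0=\gamma_0$, and use $\|E\|_2\le\tau_0$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:euclid}}\label{app:euclid}

(a) By the polar decomposition, choose $R$ so that $S=W^T\wt WR$ is symmetric and positive semidefinite. Since $\|S\|_2\le1$, we have $S^2\preceq S$. Also $W^Tx=Sa$. Therefore
\[
\|x-Wa\|_2^2=2-2a^TSa\le2-2\|Sa\|_2^2=2\|x-WW^Tx\|_2^2 .
\]

\noindent(b) Expanding $\wt v_i$ in the eigenbasis of $A$, and then using \eqref{eq:weyl},
\[
\delta\,\|\wt v_i-v_iv_i^T\wt v_i\|_2\le\|(A-\lambda_iI)\wt v_i\|_2
=\|(\wt\lambda_i-\lambda_i)\wt v_i-E\wt v_i\|_2\le2\|E\|_2 .
\]
Now apply (a) with $k=1$, in which case $R$ is a sign. \qed

\section{Proofs for Section \ref{sec:examples}}\label{app:examples}

In the first example, $\Delta=1$ and $\|E\|_\infty=t$. Put $m=\sqrt{r\mu/d}$ and $\wt\Lambda=\operatorname{diag}(\wt\lambda_1,\dots,\wt\lambda_r)$. By Theorem~\ref{thm:symbulk}, the first row of $\wt V$ has length at least $m(1-10t)\ge m/2$. The second row of $\wt A\wt V=\wt V\wt\Lambda$ reads $t\,e_1^T\wt V=e_2^T\wt V\wt\Lambda$. Since $\|\wt\Lambda\|_2\le1+t$, the second row of $\wt V$ has length at least $tm/(2+2t)\ge tm/3$. The second row of $\wt VR-V$ has this same length for every orthogonal $R$.

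In the second example, $\wt\lambda_1\ge e_1^T\wt Ae_1>2$. For $j\ge2$, the eigenvalue equation gives $\wt\lambda_1e_j^T\wt v_1=\mathbf 1^T\wt v_1/d$, whence $|e_j^T\wt v_1|\le1/(2\sqrt d)$. As $\wt v_1$ is a unit vector, $(e_1^T\wt v_1)^2\ge3/4$.

\end{document}
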